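\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{anything}[section]
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Proposition}[dummy]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[dummy]{Remark}
\newtheorem{ccote}[dummy]{}

\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbq}{{\mathbb Q}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbc}{{\mathbb C}}
\newcommand{\bbh}{{\mathbb H}}
\newcommand{\kk}{{\Bbbk}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On the cohomology ring of hypertoric manifolds\\
{\small (Cohomological rigidity for toric hyperk\"ahler manifolds)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypertoric manifold is a smooth hyperk\"ahler quotient of $\bbh^n$ by a torus.
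We prove that hypertoric manifolds of a given dimension are classified up to
diffeomorphism by their rational cohomology rings. When no two of the defining
vectors are parallel, every isomorphism of integral cohomology rings is induced
by a diffeomorphism.
\end{abstract}

\begin{center}
{\small MSC classes: 53C26, 57S12, 13F55, 05B35}
\end{center}

\section*{Introduction}

Let $E$ be a finite set. A {\it configuration} is a family $a=(a_e)_{e\in E}$ of
non-zero vectors generating $\bbz^d$. It is {\it unimodular} if every maximal
linearly independent subfamily is a basis of $\bbz^d$. Set
$$
\Lambda=\Big\{z\in\bbz^E \;\Big|\; \sum_{e\in E}z_ea_e=0\Big\}\, ,
$$
and let $u_e\in\Lambda^\vee={\rm Hom}(\Lambda,\bbz)$ be the coordinate $z\mapsto z_e$.
The lattice $\Lambda$ defines a subtorus $K$ of $T^E=(S^1)^E$, with quotient $T^d$.
The torus $T^E$ acts on $\bbh^E$ by left multiplication, and the hyperk\"ahler
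moment map of $K$ is
$$
\mu\colon\bbh^E\to\Imag\bbh\otimes\Lambda^\vee\, ,\qquad
\mu(q)=\tfrac12\sum_{e\in E}\bar q_e\,i\,q_e\otimes u_e\, .
$$
A level $\alpha$ is {\it generic} if it lies in none of the {\it walls}
$\Imag\bbh\otimes W$, where $W$ is a proper subspace of $\Lambda^\vee\otimes\bbr$
spanned by some of the $u_e$. For $a$ unimodular and $\alpha$ generic, $K$ acts
freely on $\mu^{-1}(\alpha)$ and
$$
X(a)=\mu^{-1}(\alpha)/K
$$
is a hyperk\"ahler manifold of dimension $4d$ with an action of $T^d$ \cite{BD}.
It is called a {\it hypertoric} (or {\it toric hyperk\"ahler}) {\it manifold}.
Its diffeomorphism type does not depend on $\alpha$ (Lemma~\ref{diffeo}).
Examples are $T^*\bbc P^d$, the minimal resolutions of the surface singularities
$A_n$, and the toric quiver varieties of \cite{HS}.

The linearly independent subfamilies of $a$ form a simplicial complex $M(a)$, the
{\it matroid} of $a$. The configuration is {\it simple} if no two of its vectors
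are parallel. Our main result is the following.

\begin{thmA}
Let $\kk$ be a field of characteristic $0$. For two unimodular configurations
$a$ and $a'$ in $\bbz^d$, these conditions are equivalent:
\begin{enumerate}
\item There is a diffeomorphism $X(a)\to X(a')$ which is equivariant up to an
automorphism of $T^d$.
\item The graded rings $H^*(X(a);\bbz)$ and $H^*(X(a');\bbz)$ are isomorphic.
\item The graded $\kk$-algebras $H^*(X(a);\kk)$ and $H^*(X(a');\kk)$ are isomorphic.
\item The matroids $M(a)$ and $M(a')$ are isomorphic.
\end{enumerate}
If $a$ is simple, every isomorphism in {\rm (b)} is induced by a diffeomorphism
as in {\rm (a)}.
\end{thmA}

This settles the hypertoric case of the cohomological rigidity problem, which
Masuda and Suh \cite{MS} posed for toric manifolds. In the toric case the answer
is positive for Bott manifolds \cite{CHJ}, but Fu, Gong, Ivanov and Li \cite{FGIL}
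have recently found projective counterexamples in every complex dimension at least~$4$.
For hypertoric manifolds, Kuroki \cite{Ku2} obtained a classification by means of
{\it equivariant} cohomology. The question for ordinary cohomology is also due to
him, see \cite{Ku1}. To the best of our recollection a positive answer with integral
coefficients was announced at that time, but we know of no published proof, nor of an
earlier statement covering (c) or the last assertion of Theorem~A. Regular matroids
are known to classify the affine hypertoric varieties which these manifolds resolve
\cite{Na}. The closest algebraic result we know is Nenashev's classification of a
different family of rings, the external zonotopal algebras \cite{Ne}.

Our plan is analogous to that of the proof of Walker's conjecture for chains by Farber,
Hausmann and Sch\"utz \cite{FHS}. There, a simplicial complex determines the
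manifold, its face ring (modulo the squares of the variables) is found inside the
cohomology, and a theorem of Gubeladze \cite{Gu} recovers the complex from that ring.
For us the complex is $M(a)$. It determines the manifold because of the next lemma,
which is essentially known (compare \cite[\S 2]{HP}) and is proved in
Section~\ref{S.proofA}. A {\it signed bijection} $\bbz^E\to\bbz^{E'}$ is an
isomorphism sending each standard basis vector to plus or minus a standard basis vector.
Primes always mark the objects attached to $a'$.

\begin{Lemma}\label{diffeo}
Let $s\colon\bbz^E\to\bbz^{E'}$ be a signed bijection with $s(\Lambda)=\Lambda'$.
Then, for any generic levels, there is a diffeomorphism
$\mu^{-1}(\alpha)\to\mu'^{-1}(\alpha')$ which is equivariant for the isomorphism
$T^E\to T^{E'}$ defined by $s$.
\end{Lemma}

A {\it circuit} is a minimal subset $C\subset E$ such that $(a_e)_{e\in C}$ is
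linearly dependent. Put $p_C=\prod_{e\in C}u_e$. By a theorem of Konno \cite{Ko}
(see also \cite[Theorem~1.1]{HS}), the characteristic homomorphism of the principal
$K$-bundle $\mu^{-1}(\alpha)\to X(a)$ induces an isomorphism
\begin{equation}\label{konno}
{\rm Sym}(\Lambda^\vee)\big/\big(p_C\mid C\hbox{ a circuit}\big)
\ \xrightarrow{\ \approx\ }\ H^*(X(a);\bbz)\, ,
\end{equation}
which sends $\Lambda^\vee$ onto $H^2$. The left side is the face ring of $M(a)$
divided by $d$ linear forms. Gubeladze's theorem does not apply to such a quotient,
and the main task is to find a substitute for it.

Let $F=\Lambda\otimes\kk\subset\kk^E$. Its elements are called {\it flows}.
Let $S$ be the ring of polynomial functions on $F$, graded by polynomial degree,
and let $J\subset S$ be the ideal generated by the $p_C$. Thus $H^*(X(a);\kk)=S/J$,
with degrees doubled. Circuits have at least two elements, so $J$ contains no
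non-zero linear form. An isomorphism in (c) is therefore the same thing as a linear
isomorphism
$$
\varphi\colon F\to F'\quad\hbox{with}\quad\varphi^*(J')=J\, .
$$
We call such a map an {\it equivalence} from $a$ to $a'$. By unimodularity and
Cramer's rule, each circuit $C$ is the support of a flow $z_C$ whose non-zero entries
are $\pm1$. It is unique up to sign. Here is our substitute for Gubeladze's theorem.

\begin{thmB}
Let $\varphi$ be an equivalence between unimodular configurations $a$ and $a'$,
and let $k\geq3$. Then $\varphi$ carries the lines $\kk z_C$ with $|C|=k$ bijectively
onto the lines $\kk z'_{C'}$ with $|C'|=k$.
\end{thmB}

Section~\ref{S.flows} collects the facts we need on flows. In
Section~\ref{S.colength} we attach to each flow an integer depending only on $J$,
and show that the $z_C$ have an extremal property for it. Theorem~B follows in
Section~\ref{S.proofB}. The matroid is reconstructed in Section~\ref{S.matroid},
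and Theorem~A is deduced in Section~\ref{S.proofA}.

\section{Flows and circuits}\label{S.flows}

From now on all configurations are unimodular. The material of this section is
standard, see \cite{Ox}.

The circuits are the minimal supports of non-zero flows. For $Y\subset E$, let $F_Y$
be the space of flows with support in $Y$. It is spanned by the $z_C$ with
$C\subset Y$. It is also the flow space of the subfamily $a|Y$, which is unimodular
in the lattice that it generates. The restriction of $J$ to $F_Y$ is the ideal of
$a|Y$. For a flow $z$, one has $p_C(z)\neq0$ exactly when $C\subset\supp z$.
In particular, for two circuits $C$ and $D$,
\begin{equation}\label{dual}
p_C(z_D)\neq0\iff C=D\, .
\end{equation}

A {\it coloop} is an element of $E$ lying in no circuit. We write $E^\circ$ for the
set of the other elements and $M^\circ(a)$ for the matroid of $a|E^\circ$. Lying in a
common circuit is an equivalence relation on $E^\circ$. Its classes are the
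{\it components}, and $F$ is the direct sum of the $F_Y$ over the components $Y$.

Let $C$ be a circuit. Forgetting the coordinates in $C$ gives a linear map
$F\to\kk^{E-C}$ with kernel $\kk z_C$. Denote its image by $F^C$. The minimal supports
of non-zero elements of $F^C$ are the {\it circuits of $a/C$}; they may have a single
element. Let $J^C$ be the ideal of $\kk[F^C]$ generated by the products $p_P$ over the
circuits $P$ of $a/C$, and set
$$
\beta(C)=\dim_\kk\kk[F^C]/J^C\, .
$$
This number is finite, since the origin is the only zero of $J^C$ over an algebraic
closure of $\kk$.

The next lemma is where unimodularity enters.

\begin{Lemma}\label{theta}
Let $C$ be a circuit of $a$ and $P$ a circuit of $a/C$. Then either $P$ is a circuit
of $a$, or there is a partition $C=A\sqcup B$ into non-empty sets such that $P\cup A$
and $P\cup B$ are circuits of $a$ and
$$
\pm z_{P\cup A}\pm z_{P\cup B}\pm z_C=0
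$$
for suitable signs.
\end{Lemma}

\begin{proof}
Changing the signs of some $a_e$, we may assume that $z_C$ equals $1$ on $C$.
The space $F_{C\cup P}$ is a plane. For $c\in C$, the flows in this plane which vanish
at $c$ form a line. The support of this line contains $P$ and is minimal, so the line
is spanned by a flow with entries in $\{0,\pm1\}$.

Fix $c_0\in C$ and let $w$ be such a generator for $c_0$. The generator for $c$ is then
$w-w_cz_C$, up to sign, because this flow has entries $\pm1$ on $P$. Hence
$|w_e-w_c|\leq1$ for all $e,c\in C$. As $w_{c_0}=0$, we may assume, replacing $w$ by $-w$
if necessary, that $w$ takes only the values $0$ and $1$ on $C$. If $w$ vanishes on $C$,
then $P$ is a circuit. Otherwise put $A=C\cap\supp w$ and $B=C-A$. The flows $w$ and
$w-z_C$ have the minimal supports $P\cup A$ and $P\cup B$.
\end{proof}

\section{The colength of a flow}\label{S.colength}

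Let $z$ be a non-zero flow. Its {\it girth} is
$$
g(z)=\min\{k\mid J_k\hbox{ does not vanish at }z\}\, ,
$$
where $J_k$ is the part of $J$ of degree $k$. Equivalently, $g(z)$ is the smallest size
of a circuit contained in $\supp z$.

Let $S_z=\kk[F/\kk z]\subset S$ be the ring of polynomials invariant under translation
by $z$. If $t$ is a linear form with $t(z)=1$, then $S=S_z[t]$. Let $S^{<m}_z$ be the
space of polynomials of degree less than $m$ in $t$; it does not depend on the choice
of $t$. The {\it colength} of $z$ is
$$
\nu(z)=\dim_\kk\ S\big/\big(J+S_z^{<g(z)-1}\big)\, .
$$
Both $g(z)$ and $\nu(z)$ depend only on the ideal $J$ and the line $\kk z$.
They are therefore preserved by equivalences.

\begin{Proposition}\label{extremal}
Let $z$ be a flow of girth $k\geq3$, and let $C\subset\supp z$ be a circuit with $|C|=k$.
Then $\nu(z)\leq\beta(C)$, with equality if and only if $z\in\kk z_C$.
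\end{Proposition}

\begin{proof}
For $e\in\supp z$, put $y_e=u_e/z_e$, so that $y_e(z)=1$. Choose $c\in C$ and take
$t=y_c$. The polynomial $\pi=\prod_{e\in C}y_e$ lies in $J$ and is monic of degree $k$
in $t$. For $f\in S$, let $\rho(f)\in S_z$ be the coefficient of $t^{k-1}$ in the
remainder of $f$ on division by $\pi$. The map $\rho\colon S\to S_z$ is $S_z$-linear
and onto. It lowers degrees by $k-1$, and its kernel is $\pi S+S_z^{<k-1}$. Hence
$I=\rho(J)$ is a homogeneous ideal of $S_z$ and
$$
\nu(z)=\dim S_z/I\, .
$$
The hyperplane $H_c=\{w\in F\mid w_c=0\}$ contains neither $z$ nor $z_C$. So it projects
isomorphically onto both $F/\kk z$ and $F^C$. We use it to identify
\begin{equation}\label{ident}
S_z\approx\kk[H_c]\approx\kk[F^C]\, .
\end{equation}

We first show that $J^C\subset I$, which gives the inequality. Put
$\pi_0=\prod_{e\in C-\{c\}}y_e$, so that $\pi=t\pi_0$. Writing $f=f_0+tf_1$ with
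$f_0\in S_z$, we find $\rho(f\pi_0)=f_0$. In other words, $\rho(f\pi_0)$ corresponds to
the restriction of $f$ to $H_c$. Let $P$ be a circuit of $a/C$. An element of $F^C$ with
support $P$ lifts to $H_c$, so $P\cup(C-\{c\})$ contains a circuit of $a$.
Thus $p_P\pi_0\in J$, and applying $\rho$ shows that $p_P\in I$.

Suppose that $z\in\kk z_C$. Then $u_e\in S_z$ for $e\notin C$, and \eqref{ident} is the
obvious identification. If $D\neq C$ is a circuit, then $D-C$ is the support of a
non-zero element of $F^C$, so it contains a circuit $P$ of $a/C$. Hence
$\rho(p_DS)\subset\rho(p_PS)=p_PS_z$. Since $\rho(p_CS)=0$, we get $I=J^C$ and
$\nu(z)=\beta(C)$.

Suppose now that $z\notin\kk z_C$. We shall choose $c$ so as to exhibit an element of
$I$ outside $J^C$. The image $\bar z$ of $z$ in $F^C$ is non-zero, with support
$Y=\supp z-C$. Let $L$ be the space of elements of $F^C$ supported in $Y$. It is defined
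over $\bbq$ and $\kk$ has characteristic $0$, so the standard dot product is
non-degenerate on $L$. As $L$ is spanned by its elements of minimal support, there is a
circuit $P\subset Y$ of $a/C$ whose line in $F^C$ is not orthogonal to $\bar z$.

By Lemma~\ref{theta} and because $k\geq3$, there is a partition $C=A\sqcup B$, with $A$
possibly empty, such that $P\cup A$ is a circuit of $a$ and $b=|B|\geq2$.
Put $w=z_{P\cup A}$. The choice of $P$ means that
\begin{equation}\label{nonorth}
\sum_{e\in P}w_ez_e\neq0\, .
\end{equation}
Take $c\in B$, so that $w\in H_c$, and consider
$$
f=t^{\,b-2}\prod_{e\in P\cup A}y_e\ \in J\, .
$$
Its degree is $|P|+k-2$, so $\rho(f)\in I$ has degree $|P|-1$. To compute $\rho(f)$ at $w$,
we may restrict $f$ and $\pi$ to the line $\{w+tz\mid t\in\kk\}$, since division by a monic
polynomial commutes with specialising its coefficients. On this line, $y_e=t+w_e/z_e$.
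With $h(t)=\prod_{e\in A}(t+w_e/z_e)$, we obtain
$$
\pi=t^{\,b}h(t)\qquad\hbox{and}\qquad
f=t^{\,b-2}h(t)\prod_{e\in P}\Big(t+\frac{w_e}{z_e}\Big)\, .
$$
Write the last product as $\gamma_0+\gamma_1t+\cdots$. The remainder of $f$ is
$t^{\,b-2}h(t)(\gamma_0+\gamma_1t)$, in which the coefficient of $t^{k-1}$ is $\gamma_1$.
As $w_e=\pm1$ on $P$, it follows from \eqref{nonorth} that
$$
\rho(f)(w)=\gamma_1=\Big(\prod_{e\in P}\frac{w_e}{z_e}\Big)\sum_{e\in P}w_ez_e\neq0\, .
$$
On the other hand, the image of $w$ in $F^C$ has the minimal support $P$. So every
generator of $J^C$ other than $p_P$ vanishes there, and so does every element of $J^C$
of degree $|P|-1$. Thus $\rho(f)\notin J^C$ and $\nu(z)<\beta(C)$.
\end{proof}

\begin{Remark}
For $z=z_C$, passing from $J$ to $J^C$ is the algebraic form of crossing a wall, familiar
from the theory of multivariate splines \cite{DM}. The point of
Proposition~\ref{extremal} is to perform this operation at an arbitrary flow.
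\end{Remark}

\section{Proof of Theorem B}\label{S.proofB}

Use $\varphi$ to identify $F$ with $F'$, so that $J=J'$. The functions $g$ and $\nu$ are then
the same for $a$ and for $a'$. Fix $k\geq3$. Call a circuit of size $k$ of either
configuration {\it unmatched} if its flow is not proportional to the flow of a circuit of
size $k$ of the other configuration. We must show that no circuit is unmatched.

If some are, choose one whose flow has the largest colength. By symmetry we may assume that
it is a circuit $D$ of $a'$. Put $z=z'_D$. Since $p'_D\in J_k$, we can write
$$
p'_D=\sum_{|C|=k}\gamma_C\,p_C+f\, ,
$$
where the sum is over circuits of $a$, $\gamma_C\in\kk$, and $f$ lies in the ideal generated
by $J_{k-1}$. The polynomial $f$ vanishes at all flows of girth $k$, in particular at $z$ and
at each $z_C$ with $|C|=k$.

Evaluating at $z$, we find a circuit $C$ with $\gamma_C\neq0$ and $p_C(z)\neq0$.
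Evaluating at $z_C$ and using \eqref{dual} gives $p'_D(z_C)\neq0$. If $z_C$ were proportional
to the flow of a circuit $D_1$ of $a'$, then \eqref{dual} for $a'$ would force $D_1=D$,
contrary to $D$ being unmatched. So $C$ is unmatched and $z\notin\kk z_C$.

Now $z$ has girth $k$, and its support with respect to $a$ contains $C$.
Proposition~\ref{extremal} gives
$$
\nu(z)<\beta(C)=\nu(z_C)\, ,
$$
which contradicts the choice of $D$. \qed

\section{Recovering the matroid}\label{S.matroid}

For simple configurations, Theorem~B accounts for all the circuits, and this is enough to
recover the forms $u_e$.

\begin{Proposition}\label{simple}
Let $\varphi$ be an equivalence from $a$ to $a'$, with $a$ simple. Then $a'$ is simple, and
there are a bijection $\sigma\colon E^\circ\to E'^\circ$ and scalars $\gamma_e\in\kk^\times$
such that
$$
u'_{\sigma(e)}\circ\varphi=\gamma_e\,u_e\qquad(e\in E^\circ)\, .
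$$
In particular, $\sigma$ is an isomorphism from $M^\circ(a)$ to $M^\circ(a')$.
If $\varphi(\Lambda)=\Lambda'$, one can take $\gamma_e=\pm1$.
\end{Proposition}

\begin{proof}
A configuration is simple if and only if $J_2=0$, so $a'$ is simple. By Theorem~B, there is a
size-preserving bijection $C\mapsto C'$ between the circuits, with
$\varphi(z_C)=\lambda_Cz'_{C'}$ and $\lambda_C\in\kk^\times$. We claim that $\lambda_C$ depends,
up to sign, only on the component containing $C$.

Suppose first that $\pm z_{C_1}\pm z_{C_2}\pm z_{C_3}=0$ for three distinct circuits. Apply
$\varphi$ and read off the coordinate at an element of $C_1'-C_2'$. This gives
$\lambda_{C_1}=\pm\lambda_{C_3}$, and likewise $\lambda_{C_2}=\pm\lambda_{C_3}$.

Next, let $C$ and $D$ be circuits which meet. We prove $\lambda_C=\pm\lambda_D$ by induction on
$|C\cup D|$, and may assume $C\neq D$. The set $D-C$ contains a circuit $P$ of $a/C$. Being a
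proper subset of $D$, it is not a circuit of $a$. Let $C=A\sqcup B$ be as in Lemma~\ref{theta},
named so that $B\not\subset D$. The circuit $C_1=P\cup A$ satisfies
$\lambda_{C_1}=\pm\lambda_C$ by the previous paragraph. It meets $D$, and
$|C_1\cup D|<|C\cup D|$, so $\lambda_{C_1}=\pm\lambda_D$. Finally, any two circuits in a
component meet a common circuit. This proves the claim.

Multiplying the summand $F_Y$ of each component $Y$ by a non-zero scalar only rescales the
forms $u_e$, and so preserves $J$. After composing $\varphi$ with such a map, we may assume that
$\lambda_C=\pm1$ for all $C$. If $\varphi(\Lambda)=\Lambda'$, this holds from the start, because
$z_C$ and $z'_{C'}$ are primitive vectors. Now $\varphi$ maps $\Lambda\otimes\bbq$ onto
$\Lambda'\otimes\bbq$, and we regard it as a map of real flow spaces.

Let $\|w\|=\sum_e|w_e|$. Every real flow is a combination of the $z_C$ without cancellation
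\cite{Ro}: one can write $w=\sum_Cm_Cz_C$ with $\|w\|=\sum_C|m_C|\,|C|$. As $|C'|=|C|$, this
gives $\|\varphi(w)\|\leq\|w\|$. The same argument applies to $\varphi^{-1}$, whence
\begin{equation}\label{norms}
\sum_{e\in E^\circ}|u_e|=\sum_{e'\in E'^\circ}|u'_{e'}\circ\varphi|\, .
\end{equation}
Each linear form in \eqref{norms} is non-zero and takes only the values $0,\pm1$ on the flows
$z_C$. Two of them which are proportional are thus equal up to sign. The absolute values of
pairwise non-proportional linear forms are linearly independent functions, since each fails to
be differentiable along its own hyperplane. So the two sides of \eqref{norms} involve the same
forms up to sign, with the same multiplicities. This provides $\sigma$. It carries supports of
flows to supports of flows, hence circuits to circuits.
\end{proof}

In the presence of parallel vectors, an equivalence need not preserve the forms $u_e$
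(see \ref{C.strong}). It still determines the matroid.

\begin{Proposition}\label{general}
If there is an equivalence $\varphi$ from $a$ to $a'$, then $M^\circ(a)$ and $M^\circ(a')$ are
isomorphic.
\end{Proposition}

\begin{proof}
Parallel vectors of a unimodular configuration are equal up to sign. Changing signs, we may
assume that they are equal, for $a$ as well as for $a'$.

\smallskip\noindent{\it Step 1: the components of rank one.}
Let $E_1,\dots,E_m$ be the components which consist of mutually parallel vectors, and let $E_0$
be the union of the other components. We claim that $F_{E_0}$ is the span of the $z_C$ with
$|C|\geq3$. All such circuits lie in $E_0$. If $\{e,f\}\subset E_0$ is a circuit, then $e$ lies
in a circuit $C$ together with a vector not parallel to it. Then $|C|\geq3$, the set
$D=(C-\{e\})\cup\{f\}$ is also a circuit, and $z_{\{e,f\}}=\pm z_C\pm z_D$. This proves the claim.
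By Theorem~B, $\varphi(F_{E_0})=F'_{E_0'}$.

The linear forms vanishing on $F_{E_0}$ make up the space $W=W_1\oplus\dots\oplus W_m$, where
$W_i$ is the dual of $F_{E_i}$. The ring $S/J$ is the tensor product of the rings of
$a|E_0,\dots,a|E_m$. For $i\geq1$, the relations $u_eu_f=0$ ($e\neq f$ in $E_i$) and
$\sum_{e\in E_i}u_e=0$ show that the ring of $a|E_i$ is $\kk\oplus W_i$, with $W_i^2=0$.
So $W$ generates a face ring modulo squares, of the kind used in \cite{FHS}. Here no appeal to
Gubeladze's theorem is needed: an element $x=\sum x_i$ of $W$ has square $2\sum_{i<j}x_ix_j$,
which vanishes exactly when $x\in\bigcup W_i$. Hence $\varphi^*$ matches the spaces $W_i$ with the
spaces $W_j'$. As $\dim W_i=|E_i|-1$, the two configurations have the same components of rank one,
up to isomorphism.

Restricting $\varphi$ to $F_{E_0}$, we may now assume that $E=E_0\neq\emptyset$ and $E'=E_0'$.

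\smallskip\noindent{\it Step 2: the underlying simple configuration.}
A {\it transversal} is a subset $T\subset E$ containing exactly one element of each parallel class.
The configuration $a|T$ is simple. It has no coloops, as every element of $E$ lies in a circuit of
size at least $3$. So a general element of $F_T$ has support $T$. The zero set of $J_2$ consists of
the flows whose support meets each parallel class at most once. It is the union of the spaces $F_T$,
which are distinct and of the same dimension. Therefore $\varphi$ maps the family of the $F_T$ onto
the family of the $F'_{T'}$.

Fix $T$ and let $\varphi(F_T)=F'_{T'}$. Then $\varphi$ restricts to an equivalence from $a|T$ to
$a'|T'$. Proposition~\ref{simple} gives an isomorphism of matroids $\sigma\colon T\to T'$ such that
$\varphi$ maps the hyperplane $\{u_s=0\}$ of $F_T$ onto the hyperplane $\{u'_{\sigma(s)}=0\}$ of
$F'_{T'}$. Let $k_s$ be the size of the parallel class of $s\in T$. It remains to modify $\sigma$
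so that $k'_{\sigma(s)}=k_s$ for all $s$.

\smallskip\noindent{\it Step 3: the multiplicities.}
Let $H\subset F_T$ be one of the hyperplanes $\{u_s=0\}$, and let $\Sigma$ be the set of all $s\in T$
which define it. Every circuit of $a|T$ contains $\Sigma$ or is disjoint from it, so every permutation
of $\Sigma$ is an automorphism of $M(a|T)$. It thus suffices to prove that the multisets
$(k_s)_{s\in\Sigma}$ and $(k'_{\sigma(s)})_{s\in\Sigma}$ coincide.

A general element of $H$ has support $T-\Sigma$. So a space $F_U$, with $U$ a transversal, contains $H$
if and only if $U\supset T-\Sigma$. Such a $U$ amounts to the choice of an element $U(s)$ parallel to $s$
for each $s\in\Sigma$. The spaces $F_U/H$ form a finite set $\mathcal P$ of points of the projective
space of $F/H$, and $\varphi$ carries $\mathcal P$ onto the corresponding set for $\varphi(H)$.

Choose $w\in F_T-H$ and denote by $\delta_e$ the standard basis vectors of $\kk^E$. The point $F_U/H$ is
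represented by
$$
w+\sum_{s\in\Sigma}w_s\,(\delta_{U(s)}-\delta_s)\, .
$$
The flows $w$ and $w_s(\delta_e-\delta_s)$, for $s\in\Sigma$ and $e\neq s$ parallel to $s$, are linearly
independent modulo $H$. They give affine coordinates $x_{s,e}$ on the span of $\mathcal P$, in which
$x_{s,e}$ equals $1$ at $F_U/H$ if $U(s)=e$, and $0$ otherwise. The functions on $\mathcal P$ given by
polynomials of degree at most $j$ therefore have as a basis the products of at most $j$ coordinates
$x_{s,e}$ with distinct indices $s$. So the Hilbert series of $\mathcal P$ is
$$
\frac1{1-x}\prod_{s\in\Sigma}\big(1+(k_s-1)x\big)\, .
$$
This series is preserved by $\varphi$. Together with $|\Sigma|$, it determines the multiset
$(k_s)_{s\in\Sigma}$.
\end{proof}

\section{Proof of Theorem A}\label{S.proofA}

\begin{proof}[Proof of Lemma \ref{diffeo}]
The map $q\mapsto jq$ of $\bbh$ inverts the circle action and changes the sign of $\bar q\,i\,q$.
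Combining such maps with a permutation of the coordinates, we cover $s$ by an equivariant isometry
$\bbh^E\to\bbh^{E'}$ which identifies $\mu$ with $\mu'$. It remains to compare two generic levels of $\mu$.

The walls have codimension at least $3$, so the two levels are joined by a smooth path of generic levels.
The path stays at a positive distance from the walls. Hence there is $\varepsilon>0$ such that, for every
$q$ lying over the path, the forms $u_e$ with $|q_e|\geq\varepsilon$ span $\Lambda^\vee\otimes\bbr$. Since
$$
d\mu_q\circ(d\mu_q)^*={\rm id}_{\Imag\bbh}\otimes\sum_e|q_e|^2\,u_e\otimes u_e\, ,
$$
this operator is uniformly positive over the path. So $\mu$ is a submersion there, and the lifts of the
path orthogonal to the fibres have bounded speed. They exist along the whole path and define a
$T^E$-equivariant diffeomorphism between the two level sets.
\end{proof}

We can now prove Theorem~A. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear.

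Assume (c). By \eqref{konno} there is an equivalence from $a$ to $a'$, and Proposition~\ref{general} gives
$M^\circ(a)\approx M^\circ(a')$. Both $M(a)$ and $M(a')$ have rank $d$, so they also have the same number
of coloops. This proves (d).

Assume (d), and use the isomorphism to identify $E$ with $E'$. Express $a$ and $a'$ in the bases of $\bbz^d$
indexed by one maximal independent subset of $E$. This yields two totally unimodular matrices whose zero
entries are in the same positions. By a theorem of Camion (see \cite[\S 10.1]{Ox}), such matrices differ by
changing the signs of some rows and columns. Hence a signed bijection carries $\Lambda$ onto $\Lambda'$.
The diffeomorphism of Lemma~\ref{diffeo} descends to the quotients by $K$ and $K'$, which proves (a).

Finally, let $a$ be simple and let $\psi\colon H^*(X(a');\bbz)\to H^*(X(a);\bbz)$ be an isomorphism of graded
rings. On $H^2$ it is the transpose of an isomorphism $\varphi\colon\Lambda\to\Lambda'$, and
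$\varphi\otimes\kk$ is an equivalence. By Proposition~\ref{simple}, $\varphi$ is the restriction of a signed
bijection $\bbz^{E^\circ}\to\bbz^{E'^\circ}$. Extend it arbitrarily to the coloops, which are equal in number.
Lemma~\ref{diffeo} provides a diffeomorphism $X(a)\to X(a')$ as in (a), covered by a map of principal bundles
which is equivariant for the isomorphism $K\to K'$ defined by $\varphi$. It therefore induces $\psi$ on $H^2$.
As the cohomology is generated by $H^2$, it induces $\psi$ in all degrees. \qed

\section{Comments}

\begin{ccote}
Adding a coloop to $a$ replaces $X(a)$ by $X(a)\times\bbh$, so the dimension has to be fixed in Theorem~A.
Proposition~\ref{general} shows that this is the only obstruction. Hypertoric manifolds of different dimensions
with isomorphic rational cohomology rings become diffeomorphic when the smaller one is multiplied by a power
of $\bbh$.
\end{ccote}

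\begin{ccote}
Let $G$ be a connected graph without loops or bridges. The toric quiver variety of $G$ is the hypertoric
manifold whose matroid is the cographic matroid of $G$ \cite{HS}. By Theorem~A and Whitney's $2$-isomorphism
theorem (see \cite{Ox}), its rational cohomology ring determines $G$ up to $2$-isomorphism. It determines $G$
itself when $G$ is simple and $3$-connected.
\end{ccote}

\begin{ccote}
Betti numbers alone do not classify hypertoric manifolds. Take the vectors $(1,0)$, $(0,1)$ and $(1,1)$ with
multiplicities $(1,4,4)$, or with multiplicities $(2,2,5)$. Both configurations have $9$ vectors and $24$ bases,
so both $8$-manifolds have even Betti numbers $1,7,16$. Their matroids are not isomorphic.
\end{ccote}

\begin{ccote}\label{C.strong}
The last assertion of Theorem~A fails without simplicity, and Theorem~B fails for $k=2$. For $a=(1,1,1)$ in $\bbz$,
the manifold $X(a)$ is the resolution of the singularity $A_2$. Its cohomology ring has automorphism group
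$GL_2(\bbz)$, whereas diffeomorphisms preserve a definite intersection form and so induce only finitely many
automorphisms.
\end{ccote}

\begin{ccote}
For $a$ simple, the first Pontryagin class of $X(a)$ is the quadratic form $2\sum u_e^2$ on $\Lambda$. The lattice
of flows with this form is known to determine $M^\circ(a)$ \cite{CV,SW}, and the use of \eqref{norms} is an
$\ell^1$ version of that discrete Torelli theorem. Theorem~A shows that the ring already contains this information.
\end{ccote}

\begin{ccote}
Theorem~B needs characteristic $0$ and unimodularity. For the oriented edges of the graph $K_{2,4}$, one has
$F=\{x\in\kk^4\mid\sum x_i=0\}$ and $J=(x_i^2x_j^2\mid i<j)$. Over the field with two elements, this ideal is
invariant under all of $GL(F)$, while only six of the seven non-zero flows come from circuits. For four pairwise
independent vectors in the plane, $F$ is a plane and $J$ contains all cubics. We do not know whether the
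equivalence of (c) and (d) survives in positive characteristic, or for hypertoric orbifolds.
\end{ccote}

\end{document}
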